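\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[A Semiaxis of Absolutely Continuous Spectrum]{A Short Proof of Absolute
Continuity at High Energies for a Limit-Periodic Polyharmonic Operator in
Dimension Two.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpeshina and Lee showed that the operator $(-\Delta)^l+V(x)$ in the plane,
with $l\geq 6$ and a rapidly approximated limit-periodic $V$, has a semiaxis of
absolutely continuous spectrum. We give a short self-contained proof that needs
neither a KAM procedure nor perturbation formulas for eigenfunctions. The proof
also excludes singular spectrum on the semiaxis.
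\end{abstract}

\maketitle

\section{Main Results.}

Let $l\geq 6$ be an integer. The subject of this paper is the operator
\begin{equation}\label{H}
H=(-\Delta)^l+V(x),\qquad V(x)=\sum_{r=1}^{\infty}V_r(x),
\end{equation}
in $L_2(\R^2)$. Each $V_r$ is a real measurable function with periods
$2^{r-1}\vec\beta_1$, $2^{r-1}\vec\beta_2$, where
$\vec\beta_1\perp\vec\beta_2$, and
\begin{equation}\label{decay}
\|V_r\|_\infty\leq \hat C\exp(-2^{\eta r}).
\end{equation}

For Schr\"odinger operators on the line, potentials of this kind produce
absolutely continuous spectrum, which is typically a Cantor set \cite{AS,PT}.
In higher dimensions, Skriganov and Sobolev \cite{SS} found a semiaxis in the
spectrum when $V$ is periodic in one direction. Karpeshina and Lee treated
\eqref{H}, \eqref{decay} for $\eta>2+64/(2l-11)$. In \cite{KL1} they used a KAM
procedure to construct, at every large energy, generalized eigenfunctions close
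to plane waves. Building on this construction, they proved in \cite{KL2} that the
spectrum contains a semiaxis of absolutely continuous spectrum. The method was
later extended to $l=1$ \cite{KL3} and to quasi-periodic potentials \cite{KPS}.
Kr\"uger \cite{Kr} gave a simpler construction of extended states on $\Z^d$ and
obtained purely absolutely continuous spectrum there. He does not determine the
spectrum as a set. We prove the following.

\begin{Thm}\label{T:main}
Suppose $\eta>2+24/(2l-11)$. Then there is a number $\lambda_*$ with two
properties.
\begin{enumerate}
\item The semiaxis $[\lambda_*,\infty)$ lies in the spectrum of $H$.
\item The spectrum of $H$ in $[\lambda_*,\infty)$ is purely absolutely
continuous.
\end{enumerate}
\end{Thm}

This contains the main result of \cite{KL2}, under a weaker condition on $\eta$.
Part 2 applies to every reducing subspace of $H$ at high energies, and so in
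particular to the branch of the spectrum studied in \cite{KL2}. We use no result
of \cite{KL1,KL2}. The eigenfunctions of \cite{KL1}, and the estimates stated in
terms of them, are not needed and are not reproved here.

The hard step in \cite{KL1} is to keep one Bloch eigenvalue away from all the
others each time the periods double. We never separate eigenvalues. For Part 1
we assign a number to the isoenergetic curve of a periodic approximation of $H$:
the integral of a signed fourth root of its curvature. Doubling the periods cuts
and translates the curve, so this number does not change. A small perturbation
moves the curve across thin strips, and the contributions of the two sides of a
thin strip almost cancel. The number therefore stays close to its value for a
large circle, while in a spectral gap it would be zero. For Part 2 we approximate
a spectral measure by averaged spectral shift functions, and we show that these
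are almost invariant under small translations. Both parts rest on one estimate
for a determinant (Lemma \ref{L:small}) and one decomposition into strips (Lemma
\ref{L:geom}).

Several ingredients come from earlier work. Analytic determinants of Bloch
operators are central in \cite{KL1}, and \cite{Kr} applies Cartan's estimate to
them. The combination of Schur complements, Cartan's estimate and polynomial
truncation follows Bourgain \cite{B}. Gaps are excluded by showing that a counting
function is not constant, as in \cite{DT,SS}. Our curvature integral is a signed
variant of the affine length, whose additivity is well known \cite{Lu}; the total
curvature of a Fermi curve appears as an invariant in \cite{Ka}. Spectral averaging
is due to Birman and Solomyak, see \cite{S}. Deducing absolute continuity from
fast approximation by functions of low complexity is in the spirit of Dolzhenko
\cite{Do}.

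Section 2 contains the two basic lemmas. Part 1 of the theorem is proved in
Section 3 and Part 2 in Section 4. These two sections are independent of each other.

\section{Periodic Approximations.}

\subsection{The Operators $H^{(n)}$.}

A rotation and a dilation multiply $H$ by a positive constant and change only
$\hat C$ and the periods. We may therefore take $\vec\beta_1=(2\pi,0)$ and
$\vec\beta_2=(0,2\pi/b)$ with $0<b\leq1$. Put
$$H^{(n)}=(-\Delta)^l+\sum_{r=1}^nV_r,\qquad
v=1+\sum_{r=1}^\infty\|V_r\|_\infty,\qquad \epsilon_n=\exp(-2^{\eta n}).$$
For large $n$ we have $\sum_{r>n}\|V_r\|_\infty\leq\epsilon_n$. The dual lattice
of $H^{(n)}$ and its cell are
$$\Gamma_n=2^{1-n}(\Z\times b\Z),\qquad
K_n=2^{1-n}\bigl([0,1)\times[0,b)\bigr)\subset[0,1]^2.$$

We recall Bloch theory \cite[XIII.16]{RS}. The unitary map
$F\mapsto(\widehat F(t+p))_{p\in\Gamma_n}$, $t\in K_n$, turns $H^{(n)}$ into the
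direct integral of the operators $H^{(n)}(t)=H_0(t)+W_n$ in $l_2(\Gamma_n)$. Here
$H_0(t)$ is diagonal with entries $|t+p|^{2l}$, the operator $W_n$ is independent
of $t$, and $\|W_n\|\leq v-1$. The ordered eigenvalues of $H^{(n)}(t)$ are
continuous $\Gamma_n$-periodic functions of $t\in\R^2$, and their values make up the
spectrum of $H^{(n)}$. Splitting $\Gamma_{n+q}$ into $4^q$ cosets of $\Gamma_n$
gives, for large $n$,
\begin{equation}\label{fold}
\Bigl\|H^{(n+q)}(t)-\bigoplus_{p\in\Gamma_{n+q}\cap K_n}H^{(n)}(t+p)\Bigr\|
\leq\epsilon_n .
\end{equation}
We often use that a self-adjoint perturbation moves each ordered eigenvalue by
no more than its norm.

The condition on $\eta$ is equivalent to $2/\eta+12/(2l+1)<1$. Hence we can fix
positive numbers $\kappa$ and $s$ with
\begin{equation}\label{param}
\kappa<\eta,\qquad 12s<2l+1,\qquad \frac2\kappa+\frac1s<1 .
\end{equation}
In particular $\kappa>2$. Set
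$$A_n=2^{\kappa n},\qquad D_n=\lceil n^2A_n\rceil,\qquad \delta_n=e^{-D_n}.$$
We write the energy as $\lambda=k^{2l}$, and let $n_0=n_0(\lambda)$ be the least
$n$ with $A_n\geq k^s$. Constants $C$ are independent of $\lambda$, $n$ and $t$,
and $|\cdot|$ applied to a set is Lebesgue measure.

From now on $\lambda\geq\lambda_*$, where $\lambda_*$ is sufficiently large. Since
$n_0\to\infty$ as $\lambda\to\infty$, we may assume for all $n\geq n_0$ any finite
list of inequalities that hold for large $n$. Two of them are \eqref{fold} and
\begin{equation}\label{eps}
\epsilon_n\leq\delta_{n+1}^3 .
\end{equation}

\subsection{The Determinant.}

Let $n\geq n_0$, and let $W$ be any self-adjoint operator in $l_2(\Gamma_n)$ with
$\|W\|\leq v$. Denote the eigenvalues of $T(t)=H_0(t)+W$ by
$\lambda_1(t)\leq\lambda_2(t)\leq\dots$, and for real $z$ put
$$\rho(t,z)=\prod_j\min\bigl(1,|\lambda_j(t)-z|\bigr).$$
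Clearly $\rho(t,z)$ is at most the distance from $z$ to the spectrum of $T(t)$.
Let $\Omega\subset\C^3$ be the polydisk $|t_1|,|t_2|,|z-\lambda|<10$.

\begin{Lem}\label{L:det}
The following hold for $t\in[0,1]^2$.
\begin{enumerate}
\item There are integers $\nu\geq0$ and $m\leq A_n$, independent of $t$ and $W$,
such that $\lambda_j(t)<\lambda-2$ for $j\leq\nu$ and $\lambda_j(t)>\lambda+2$ for
$j>\nu+m$.
\item There is a function $d$, analytic in $\Omega$ and real at real points, such
that $|d|\leq1$ in $\Omega$ and
\begin{equation}\label{drho}
e^{-A_n}\rho(t,z)\leq|d(t,z)|\leq\rho(t,z),\qquad \lambda\leq z\leq\lambda+1.
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
The diagonal entries $h_p(t)=\bigl((t_1+p_1)^2+(t_2+p_2)^2\bigr)^l$ of $H_0(t)$
are polynomials in $t$. In $\Omega$ we have
$$\bigl|h_p(t)-|p|^{2l}\bigr|\leq C(1+|p|)^{2l-1},\qquad
\bigl||p|^{2l}-\lambda\bigr|\geq\bigl||p|-k\bigr|\max(|p|,k)^{2l-1}.$$
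Let $\mathcal A=\{p\in\Gamma_n:||p|-k|\leq R\}$. If the constant $R$ is large
enough, then in $\Omega$
\begin{equation}\label{diag}
|h_p(t)-z|\geq v+1\quad(p\notin\mathcal A),\qquad
|h_p(t)-z|\leq Ck^{2l-1}\quad(p\in\mathcal A).
\end{equation}
The number $m$ of points in $\mathcal A$ is at most $Ck4^n$. As $k^s\leq A_n$,
it follows from \eqref{param} that
\begin{equation}\label{m}
m\log\lambda\leq CA_n^{1/s+2/\kappa}\log A_n\leq A_n .
\end{equation}
For $t\in[0,1]^2$ and $p\notin\mathcal A$, \eqref{diag} shows that
$h_p(t)-\lambda$ has modulus greater than $v+2$ and the same sign as $|p|-k$. This
gives Part 1 with $\nu=\#\{p\in\Gamma_n:|p|<k-R\}$.

Let $\Pi$ be the projection onto $l_2(\mathcal A)$ and $\Pi'=1-\Pi$. By
\eqref{diag} and the Neumann series, $\Pi'(T(t)-z)\Pi'$ has an inverse $B(t,z)$ on
the range of $\Pi'$, which is analytic in $\Omega$ and has norm at most $1$. The
Schur complement
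$$S(t,z)=\Pi(T(t)-z)\Pi-\Pi W\Pi'B(t,z)\Pi'W\Pi$$
is an analytic $m\times m$ matrix, Hermitian at real points, and
$\|S\|\leq Ck^{2l-1}+v+v^2\leq\lambda$. Put $d=\det(S/\lambda)$. Then $|d|\leq1$.

Now let $t$ and $z$ be as in \eqref{drho}. The kernels of $S(t,\zeta)$ and
$T(t)-\zeta$ have equal dimension. So $d(t,\cdot)$ vanishes at each eigenvalue in
the disk $|\zeta-z|<1$, at least to the order of its multiplicity. Jensen's formula
in this disk gives $|d|\leq\rho$. If $z$ is not an eigenvalue, then
$S^{-1}=\Pi(T(t)-z)^{-1}\Pi$. Hence $|\det S^{-1}|$ is at most the product of the
$m$ largest singular values of $(T(t)-z)^{-1}$, which is at most $1/\rho$. Thus
$|d|\geq\lambda^{-m}\rho$, and \eqref{m} completes the proof.
\end{proof}

If a function is analytic and bounded by $1$ in $\Omega$, then by Cauchy's
estimates the homogeneous term of degree $j$ in its Taylor series at
$(0,0,\lambda)$ is at most $10^{-j}$ on the unit polydisk. So its Taylor polynomial
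of degree $D$ satisfies
\begin{equation}\label{taylor}
|\text{function}-\text{polynomial}|<e^{-D}\qquad
\text{for } |t_1|,|t_2|,|z-\lambda|\leq1 .
\end{equation}

\subsection{Small Values of the Determinant.}

We use Cartan's estimate in the following form. There is an absolute constant
$c_0\geq1$ such that, if $f$ is analytic and $|f|\leq1$ in the disk $|\zeta|<10$, and
$|f(x_0)|\geq e^{-A}$ for some $x_0\in[0,1]$ and $A\geq1$, then
\begin{equation}\label{cartan}
\bigl|\{x\in[0,1]:|f(x)|\leq\delta\}\bigr|\leq c_0\,\delta^{1/A}
\qquad(\delta>0).
\end{equation}
This is \cite[Section 11.3, Theorem 4]{L} with $R=1$, applied to
$f(x_0+\zeta)/f(x_0)$.

Write $\rho_n(t)$ and $d_n(t)$ for $\rho(t,\lambda)$ and $d(t,\lambda)$ in the case
$W=W_n$.

\begin{Lem}\label{L:small}
For all $n\geq n_0$, $t_2\in[0,1]$ and $\delta>0$,
\begin{equation}\label{small}
\bigl|\{t_1\in[0,1]:|d_n(t)|\leq\delta\}\bigr|\leq c_0\,\delta^{1/(2A_n)}.
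\end{equation}
\end{Lem}

\begin{Cor}\label{C:small}
The set $\{t_1\in[0,1]:|d_n(t)|\leq3\delta_n\}$ has measure at most
$Ce^{-n^2/2}$. It contains every $t_1\in[0,1]$ for which $H^{(n)}(t)$ has an
eigenvalue within $3\delta_n$ of $\lambda$.
\end{Cor}

\begin{proof}
The corollary follows at once from \eqref{small} and \eqref{drho}. By
\eqref{drho} and \eqref{cartan}, the lemma follows from the statement
\begin{equation}\label{point}
\max_{0\leq t_1\leq1}\rho_n(t_1,t_2)\geq e^{-A_n}\qquad
\text{for every }t_2\in[0,1].
\end{equation}
Since $\kappa>2$, we can fix an integer $q$ with
\begin{equation}\label{q}
2\cdot4^q\log(2c_04^q)\leq(1-\log2)\,2^{\kappa q}.
\end{equation}
We prove \eqref{point} by induction in steps of length $q$.

First let $n_0\leq n<n_0+q$, so that $m\leq A_n\leq Ck^s$. The inequality
$|h_p(t)-\lambda|\leq v+1$ requires $p\in\mathcal A$. For a given $p$ it confines
$(t_1+p_1)^2$ to an interval of length $Ck^{2-2l}$, and so confines $t_1$ to a set of
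measure $Ck^{1-l}$. These sets have total measure at most $Ck^{s+1-l}<1$. At any
other $t_1\in[0,1]$ we have $\rho_n(t)=1$.

Next assume \eqref{point}, and hence \eqref{small}, for some $n\geq n_0$. Put
$\delta=(2c_04^q)^{-2A_n}$. Recall that $|d_n|\leq\rho_n$ and that $\rho_n$ has
periods $(1,0)$ and $(0,b)$. So for every $p$ and $t_2$ the set
$\{t_1\in[0,1]:\rho_n(t+p)\leq\delta\}$ has measure at most $4^{-q}/2$. We can
therefore choose $t_1\in[0,1]$ with $\rho_n(t+p)>\delta$ for all $4^q$ points
$p\in\Gamma_{n+q}\cap K_n$.

At this $t$, all eigenvalues of the direct sum in \eqref{fold} are farther than
$\delta$ from $\lambda$, and $\delta\geq2\epsilon_n$ because $\kappa<\eta$. Passing to
$H^{(n+q)}(t)$ reduces each of these distances by at most a half. By Lemma
\ref{L:det}, at most $A_{n+q}$ factors of $\rho_{n+q}(t)$ differ from $1$. Hence, by
\eqref{q},
$$\rho_{n+q}(t)\geq2^{-A_{n+q}}\,\delta^{4^q}\geq e^{-A_{n+q}}.\qedhere$$
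\end{proof}

\subsection{Decomposition into Strips.}

\begin{Def}
A \emph{strip} is a set $S=\{(x,y):x\in J,\ \phi(x)<y<\psi(x)\}$, where $J$ is a
bounded open interval, $\phi<\psi$ are bounded real analytic functions on $J$, and
the \emph{width} $w=\psi-\phi$ is monotone and is either convex or concave.
\end{Def}

\begin{Lem}[Geometric Lemma]\label{L:geom}
Let $P(x,y)$ be a nonzero real polynomial of degree at most $D$, $D\geq1$. Up to a
null set, any rectangle $(x_1,x_2)\times(y_1,y_2)$ is a disjoint union of at most
$CD^3$ strips on which $P$ has no zeros. The constant $C$ is absolute.
\end{Lem}

\begin{proof}
Replace $P$ by the square-free part of $(y-y_1)(y-y_2)P$. The resultant of $P$ and
$P_y$ with respect to $y$ is then a nonzero polynomial in $x$ of degree $O(D^2)$.
Cut $(x_1,x_2)$ at its zeros. Over each resulting interval, $P(x,\cdot)$ has constant
degree and simple roots. Its real roots are thus at most $D+2$ analytic functions
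with disjoint graphs, and $y_1$, $y_2$ are among them. The graphs divide the
rectangle into $O(D^3)$ regions $\phi<y<\psi$.

It remains to cut each region at the zeros of $w'$ and $w''$, ignoring a derivative
that vanishes identically. Let $i=1$ or $2$. Implicit differentiation gives
$\phi^{(i)}=(R_i/P_y^3)(x,\phi)$ for every root $\phi$, where $R_i$ is a polynomial
of degree $O(D)$. So each zero $x$ of $w^{(i)}$ gives a solution
$(x,y,\tilde y)=(x,\phi(x),\psi(x))$ of the system
$$P(x,y)=P(x,\tilde y)=0,\qquad
R_i(x,y)P_y(x,\tilde y)^3=R_i(x,\tilde y)P_y(x,y)^3 .$$
Near this solution the first two equations define a complex curve parametrized by
$x$, and on it the third reads $w^{(i)}(x)=0$. As $w^{(i)}\not\equiv0$, the solution
is isolated in $\C^3$. Different regions give different solutions. By B\'ezout's
inequality \cite[Section 12.3]{F}, the number of isolated solutions is at most the
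product of the three degrees. Thus $O(D^3)$ cuts suffice in total.
\end{proof}

\section{Isoenergetic Curves and the Semiaxis.}

\subsection{The Curvature Integral.}

Let $\mathcal F_D$ be the set of bounded, compactly supported real functions on $\R^2$
that are locally constant off the zero set of some nonzero real polynomial of degree
at most $D$. The union $\mathcal F=\bigcup_D\mathcal F_D$ is closed under linear
combinations, products and translations.

Put $\theta(a)=|a|^{1/4}\operatorname{sgn}a$. For a strip $S$ define
$$I(S)=\int_J\bigl(\theta(\phi'')-\theta(\psi'')\bigr)\,dx .$$
By Lemma \ref{L:geom}, every $f\in\mathcal F$ equals almost everywhere a finite
combination $\sum c_j\chi_{S_j}$ of characteristic functions of strips. We set
$I(f)=\sum c_jI(S_j)$.

\begin{Lem}\label{L:I}
$I$ is a well-defined, translation invariant linear functional on $\mathcal F$. If
$f\in\mathcal F_D$ is supported in $[0,1]^2$, then
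\begin{equation}\label{Ibound}
|I(f)|\leq CD^{9/4}\|f\|_{L_4}.
\end{equation}
\end{Lem}

\begin{proof}
Let $w$ be the width of a strip $S$. Take $[a,a']\subset J$ and put
$\omega=(x-a)^2(a'-x)^2$. Since $w>0$ and $w''$ does not change sign, two
integrations by parts give
$$\int_a^{a'}\omega|w''|\,dx=\Bigl|\int_a^{a'}\omega''w\,dx\Bigr|
\leq C(a'-a)^2|S| .$$
Also $\int_a^{a'}\omega^{-1/3}dx=C(a'-a)^{-1/3}$. By H\"older's inequality,
$$\int_a^{a'}|w''|^{1/4}dx\leq\Bigl(\int_a^{a'}\omega|w''|\,dx\Bigr)^{1/4}
\Bigl(\int_a^{a'}\omega^{-1/3}dx\Bigr)^{3/4}\leq C\bigl(|J|\,|S|\bigr)^{1/4}.$$
As $|\theta(\phi'')-\theta(\psi'')|\leq2|w''|^{1/4}$, the integral $I(S)$ converges
absolutely and
\begin{equation}\label{strip}
|I(S)|\leq C\bigl(|J|\,|S|\bigr)^{1/4}.
\end{equation}

Suppose that $\sum c_j\chi_{S_j}=0$ almost everywhere. For almost every $x$, the
jumps of this sum in the variable $y$ cancel at each point. These jumps are $c_j$
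at $\phi_j(x)$ and $-c_j$ at $\psi_j(x)$, for $x\in J_j$. By analyticity, outside a
countable set of $x$, any two of the functions $\phi_j,\psi_j$ that agree at $x$ also
agree near $x$, and so have the same second derivative there. Consequently
$$\sum_{j:\,x\in J_j}c_j\bigl(\theta(\phi_j''(x))-\theta(\psi_j''(x))\bigr)=0$$
for almost every $x$, and $\sum c_jI(S_j)=0$. This proves that $I$ is well defined
and linear. Translation invariance is clear.

For \eqref{Ibound}, take $M\leq CD^3$ disjoint strips in the unit square from Lemma
\ref{L:geom}. By \eqref{strip} and H\"older's inequality,
$$|I(f)|\leq C\sum|c_j|\,|S_j|^{1/4}\leq CM^{3/4}\Bigl(\sum c_j^4|S_j|\Bigr)^{1/4}
=CM^{3/4}\|f\|_{L_4}.\qedhere$$
\end{proof}

Now take $(x,y)=(t_1,t_2)$. For $f\in\mathcal F$ let
$$\mathcal K_nf(t)=\chi_{K_n}(t)\sum_{p\in\Gamma_n}f(t+p).$$
This function is the finite sum of the pieces $f\chi_{K_n+p}$, each translated into
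$K_n$. Hence
\begin{equation}\label{inv}
I(\mathcal K_nf)=I(f).
\end{equation}
A rectangle with sides parallel to the axes has $I=0$. The disk $|t|<k$ consists
of two strips, on which $\phi''=-\psi''\geq1/k$, so it has $I\geq4k^{3/4}$.

\subsection{Counting Functions.}

For $t\in K_n$, let $N_n(t)$ and $N_n^0(t)$ be the numbers of eigenvalues below
$\lambda$ of $H^{(n)}(t)$ and $H_0(t)$. Extend both functions by zero outside $K_n$.
Then $N_n^0=\mathcal K_n\chi_{\{|t|<k\}}$, and therefore
\begin{equation}\label{free}
\mathcal K_{n+1}N_n^0=N_{n+1}^0,\qquad I(N_n^0)\geq4k^{3/4}.
\end{equation}

The function $N_n$ need not belong to $\mathcal F$, so we change it on a small set.
For $n\geq n_0$, let $P_n$ be the Taylor polynomial of $d_n(t)$ of degree $D_n$, and put
$$G_n=\{t\in K_n:|P_n(t)|>2\delta_n\}.$$
By \eqref{taylor}, $|d_n|>\delta_n$ on $G_n$ and $|d_n|\leq3\delta_n$ on
$K_n\setminus G_n$. From \eqref{drho} and Corollary \ref{C:small} we get
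\begin{equation}\label{G}
\operatorname{dist}\bigl(\lambda,\sigma(H^{(n)}(t))\bigr)>\delta_n\quad(t\in G_n),
\qquad |K_n\setminus G_n|\leq Ce^{-n^2/2}.
\end{equation}
In particular, $G_n$ is not empty and $N_n$ is locally constant on it. Define
$$f_n=N_n\ \text{ on }G_n,\qquad f_n=N_n(0)\ \text{ on }K_n\setminus G_n,\qquad
f_n=0\ \text{ elsewhere}.$$
This function is locally constant off the curve $P_n^2=4\delta_n^2$ and the sides of
$K_n$. So $f_n\in\mathcal F_{2D_n+4}$. By Part 1 of Lemma \ref{L:det},
\begin{equation}\label{sup}
|f_n-N_n^0|\leq A_n .
\end{equation}

\begin{Lem}\label{L:pos}
$I(f_n)>0$ for every $n\geq n_0$.
\end{Lem}

\begin{proof}
First let $n=n_0$, so that $A_n\leq Ck^s$ and $n\leq C\log k$. The difference
$|N_n(t)-N_n^0(t)|$ is at most the number of $p\in\Gamma_n$ with
$|h_p(t)-\lambda|\leq v$. The integral of this number over $K_n$ is the area of the
ring $\{t\in\R^2:||t|^{2l}-\lambda|\leq v\}$, which is at most $Ck^{2-2l}$. Together
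with \eqref{G} and \eqref{sup}, this gives
$$\|f_n-N_n^0\|_{L_4}^4\leq CA_n^3k^{2-2l}+CA_n^4e^{-n^2/2}\leq Ck^{3s+2-2l};$$
here we used that $e^{-n_0^2/2}$ decays faster than any power of $k$. Inside $K_n$,
the function $N_n^0$ jumps only on the $m\leq A_n$ circles $|t+p|=k$,
$p\in\mathcal A$. So $f_n-N_n^0\in\mathcal F_{CD_n}$. By \eqref{Ibound} and
\eqref{param},
$$|I(f_n)-I(N_n^0)|^4\leq C(\log k)^{18}\,k^{12s+2-2l}\leq k^3 .$$
In view of \eqref{free}, $I(f_{n_0})\geq3k^{3/4}$.

Now let $n\geq n_0$, and consider
$r_n=f_{n+1}-\mathcal K_{n+1}f_n\in\mathcal F_{CD_n}$. By \eqref{free} and
\eqref{sup}, $|r_n|\leq CA_n$. Suppose that $t\in G_{n+1}$ and that $t+p\in G_n$ for
all four points $p\in\Gamma_{n+1}\cap K_n$. By \eqref{G} and \eqref{eps}, the
eigenvalues of the direct sum in \eqref{fold}, with $q=1$, are farther than
$\epsilon_n$ from $\lambda$. So $N_{n+1}(t)=\sum_pN_n(t+p)$, that is, $r_n(t)=0$. By
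\eqref{G}, the remaining points of $K_{n+1}$ have measure at most $Ce^{-n^2/2}$.
Using \eqref{inv} and \eqref{Ibound}, we find
$$|I(f_{n+1})-I(f_n)|=|I(r_n)|\leq CD_n^{9/4}A_ne^{-n^2/8}\leq2^{-n}.$$
Hence $I(f_n)\geq3k^{3/4}-1>0$ for all $n\geq n_0$.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem \ref{T:main}]
Let $\lambda\geq\lambda_*$ and $n\geq n_0$. If $\lambda$ were not in the spectrum of
$H^{(n)}$, then $N_n$ would be constant on $K_n$. Then $f_n$ would be a multiple of
$\chi_{K_n}$ and $I(f_n)=0$, contrary to Lemma \ref{L:pos}. So $\lambda$ is in the
spectrum of $H^{(n)}$ for all $n\geq n_0$. Since $\|H-H^{(n)}\|\to0$, it is in the
spectrum of $H$.
\end{proof}

\section{Absolute Continuity of the Spectrum.}

\subsection{The Densities $g_n$.}

Fix $\lambda\geq\lambda_*$ and put $\Lambda=(\lambda,\lambda+1)$. Fix also a cell
$Q=p+K_j$ with $j\geq1$, $p\in\Gamma_j$, and define $F\in L_2(\R^2)$ by
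$\widehat F=|Q|^{-1/2}\chi_Q$. Such functions $F$ span a dense subspace. Let $\mu$
be the spectral measure of $H$ for $F$. In this section
$n\geq\max(j,n_0(\lambda+1))$, so that the results of Section 2 hold at every energy
in $[\lambda,\lambda+1]$.

The cell $Q$ is a union of $\Gamma_n$-translates of $K_n$. Hence in the Bloch
decomposition of $H^{(n)}$ the function $F$ becomes $|K_n|^{-1/2}u$, where
$u\in l_2(\Gamma_n)$ is a unit vector independent of $t$. Let $E$ be the orthogonal
projection onto $u$. Let $\xi(t,z)$ be the number of eigenvalues of $H^{(n)}(t)$ below
$z$, minus the same number for $H^{(n)}(t)+\epsilon_nE$. The two sets of eigenvalues
interlace, so $\xi\in\{0,1\}$. Also, $\xi(t,z)=0$ unless $z$ is within $\epsilon_n$
of an eigenvalue of $H^{(n)}(t)$.

Let $\mu_{t,\alpha}$ be the spectral measure of $H^{(n)}(t)+\alpha E$ for $u$. The
spectral averaging formula \cite{S} states that
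\begin{equation}\label{aver}
\int_0^{\epsilon_n}\mu_{t,\alpha}\,d\alpha=\xi(t,z)\,dz .
\end{equation}
Indeed, the derivative in $\alpha$ of an analytic eigenvalue branch equals
$|(u,\Psi)|^2$, where $\Psi$ is its normalized eigenvector, and integration in
$\alpha$ gives \eqref{aver}. In particular, $\int_\R\xi(t,z)\,dz=\epsilon_n$. We
define a probability density by
$$g_n(z)=\frac1{\epsilon_n|K_n|}\int_{K_n}\xi(t,z)\,dt .$$
Let $\mathcal P_h(z)=\pi^{-1}h/(z^2+h^2)$, $h>0$, be the Poisson kernel.

\begin{Lem}\label{L:close}
$\|\mathcal P_h*\mu-\mathcal P_h*g_n\|_{L_1(\R)}\leq2\epsilon_n/h$.
\end{Lem}

\begin{proof}
Let $\mathcal E$ be the orthogonal projection in $L_2(\R^2)$ that acts as $E$ for
every $t$. By \eqref{aver}, $g_n(z)\,dz$ is the mean over $\alpha\in[0,\epsilon_n]$ of
the spectral measures $\mu'$ of $H'=H^{(n)}+\alpha\mathcal E$ for $F$. We have
$\|H-H'\|\leq2\epsilon_n$, so the resolvent identity gives
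$$|\mathcal P_h*(\mu-\mu')(z)|\leq\frac{2\epsilon_n}{\pi}\,
\|(H-z+ih)^{-1}F\|\,\|(H'-z-ih)^{-1}F\| .$$
By the spectral theorem, the square of each of these two norms has integral $\pi/h$
over $z\in\R$. Apply the Cauchy--Schwarz inequality and average over $\alpha$.
\end{proof}

\subsection{Translations of $g_n$.}

\begin{Lem}\label{L:shift}
Let $\tilde g_n=\chi_\Lambda g_n$. For large $n$ and $|y|\leq\delta_n$,
$$\|\tilde g_n(\cdot+y)-\tilde g_n\|_{L_1(\R)}\leq2^{-n}.$$
\end{Lem}

\begin{proof}
Fix $t_2\in[0,2^{1-n}b)$ and put
$$X(z)=\chi_\Lambda(z)\int_0^{2^{1-n}}\xi(t_1,t_2,z)\,dt_1 .$$
We first write $X$, up to a very small error, as a sum of widths of strips.

Let $d,\rho$ and $\tilde d,\tilde\rho$ be the functions of Lemma \ref{L:det} for
$W=W_n$ and for $W=W_n+\epsilon_nE$. Take the Taylor polynomial of $d\tilde d$ of degree
$D=\lceil4^{\eta n}\rceil$. With $t_2$ fixed, it is a real polynomial $P(z,t_1)$. Let $G$
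be the part of the rectangle $\Lambda\times(0,2^{1-n})$ where $|P|>e^{-D}$. By
\eqref{taylor}, $d\tilde d\neq0$ on $G$. So neither operator has the eigenvalue $z$
there, and $\xi$ is locally constant on $G$.

On the rest of the rectangle $|d\tilde d|\leq2e^{-D}$, so
$\rho\tilde\rho\leq2e^{2A_n-D}$ by \eqref{drho}. For each $t_1$, the two operators
together have at most $2A_n$ eigenvalues in $[\lambda-2,\lambda+2]$, and only these
contribute to $\rho\tilde\rho$. Hence $z$ is within $e^{2-D/(2A_n)}$ of one of them.
Since $\kappa<\eta$, the complement of $G$ in the rectangle has area at most
$$4A_n\,e^{2-D/(2A_n)}\leq\epsilon_n^2 .$$
In particular, $G$ is not empty and $P^2-e^{-2D}\not\equiv0$.

Apply Lemma \ref{L:geom} to $P^2-e^{-2D}$, with $z$ as the first variable. Each strip
either lies in $G$ or misses it. Keep the strips in $G$ on which $\xi=1$, and extend
their widths $w_i$ by zero. Then, almost everywhere,
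\begin{equation}\label{X}
X=\sum_{i=1}^Mw_i+r,\qquad M\leq CD^3,\qquad r\geq0,\qquad
\|r\|_{L_1}\leq\epsilon_n^2 .
\end{equation}

Let $w$ be one of the widths. Suppose that it is nondecreasing on its interval
$(a',a)\subset\Lambda$, and let $0<y\leq\delta_n$. The function $w-w(\cdot+y)$ has
integral zero. It can be positive only on $[a-y,a)$, where it is at most $w\leq X$.
Therefore
\begin{equation}\label{mono}
\|w(\cdot+y)-w\|_{L_1}\leq2\int_{a-\delta_n}^{a+\delta_n}X(z)\,dz .
\end{equation}
The left side is even in $y$. For a nonincreasing width the same bound holds with
$a$ the left endpoint. In both cases $a\in[\lambda,\lambda+1]$.

A point $t_1$ contributes to the integral in \eqref{mono} only if $H^{(n)}(t)$ has an
eigenvalue within $\delta_n+\epsilon_n\leq3\delta_n$ of $a$. By Corollary
\ref{C:small} at the energy $a$, such $t_1$ form a set of measure at most
$Ce^{-n^2/2}$. Each of them contributes at most $\int\xi\,dz=\epsilon_n$. So
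\eqref{X} and \eqref{mono} give
$$\|X(\cdot+y)-X\|_{L_1}\leq CD^3\epsilon_ne^{-n^2/2}+2\epsilon_n^2 ,$$
uniformly in $t_2$. Integrate over $t_2$ and divide by $\epsilon_n|K_n|$. The result is
at most $C4^n(D^3e^{-n^2/2}+\epsilon_n)$, which is less than $2^{-n}$ for large $n$.
\end{proof}

\subsection{Proof of Absolute Continuity.}

\begin{proof}[Proof of Part 2 of Theorem \ref{T:main}]
Let $\Lambda'$ be a closed subinterval of $\Lambda$, let $n$ be large, and let $h$ be
either $\delta_n^2$ or $\delta_{n+1}^2$. The kernel $\mathcal P_h$ has mass at most
$h/\delta_n\leq\delta_n$ outside $[-\delta_n,\delta_n]$, and the
$\delta_n$-neighborhood of $\Lambda'$ lies in $\Lambda$. So Lemma \ref{L:shift} gives
$$\|\mathcal P_h*g_n-g_n\|_{L_1(\Lambda')}\leq2^{-n}+2\delta_n .$$
By Lemma \ref{L:close} and \eqref{eps}, it follows that
$\|\mathcal P_h*\mu-g_n\|_{L_1(\Lambda')}\leq C2^{-n}$ for both values of $h$. Hence
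$$\bigl\|\mathcal P_{\delta_{n+1}^2}*\mu-\mathcal P_{\delta_n^2}*\mu
\bigr\|_{L_1(\Lambda')}\leq C2^{-n}.$$
Thus the functions $\mathcal P_{\delta_n^2}*\mu$ converge in $L_1(\Lambda')$. As
measures they converge weakly to $\mu$. So $\mu$ has a density in the interior of
$\Lambda'$.

Since $\Lambda'$ and $\lambda\geq\lambda_*$ are arbitrary, $\mu$ is absolutely
continuous on $(\lambda_*,\infty)$. The vectors whose spectral measures have this
property form a closed subspace. It contains all our functions $F$, and so it is the
whole of $L_2(\R^2)$. Replacing $\lambda_*$ by $\lambda_*+1$ takes care of the
endpoint.
\end{proof}

\end{document}
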